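\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Z}{\mathfrak{Z}}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Center of infinitesimal Cherednik algebras]{Center of infinitesimal Cherednik algebras of $\mathfrak{gl}_n$ via companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Tikaradze's theorem that an infinitesimal Cherednik algebra of $\mathfrak{gl}_n$ has a polynomial center on $n$ generators, which deforms the center of the associated graded algebra. The generators are given by a formula, and the formula is checked on companion matrices. No cohomology and no classification of the deformations is needed.
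\end{abstract}
\maketitle

\section{Introduction}

Infinitesimal Cherednik algebras were defined by Etingof, Gan and Ginzburg \cite{EGG}. Those attached to $\mathfrak{gl}_n$ form a family of filtered algebras which includes $\U\mathfrak{sl}_{n+1}$. We begin with the definition.

\medbreak

Let $k$ be an algebraically closed field of characteristic $0$, and put $\g=\mathfrak{gl}_n(k)$ and $G=GL_n(k)$. Let $V$ and $V^*$ be the spaces of columns and of rows of length $n$, with standard bases $y_1,\dots,y_n$ and $x_1,\dots,x_n$. We write $\U$ for enveloping algebras and $\Z$ for centers. For a $\g$-invariant bilinear map $c:V\times V^*\to\U\g$, let $H_c$ be the algebra $\U\g\ltimes T(V\oplus V^*)$ modulo the relations
$$[v,\xi]=c(v,\xi),\qquad [v,v']=[\xi,\xi']=0\qquad(v,v'\in V,\ \xi,\xi'\in V^*).$$
In particular $H_0=\U L$, where $L=\g\ltimes(V\oplus V^*)$. Filter $H_c$ by placing $\g$ in degree $0$ and $V\oplus V^*$ in degree $1$. One calls $H_c$ an \emph{infinitesimal Cherednik algebra} if it has the PBW property, that is, if the natural map $H_0\to\Gr H_c$ is bijective. Our purpose is to give a simple proof of the main result of \cite{T1}.

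\begin{theorem}[Tikaradze]\label{main}
For every infinitesimal Cherednik algebra $H_c$ of $\mathfrak{gl}_n$, the center $\Z(H_c)$ is a polynomial algebra in $n$ variables, and $\Gr\Z(H_c)=\Z(\Gr H_c)$.
\end{theorem}

The center of $H_0$ is known from the work of Panyushev \cite{P} and Ra\"{\i}s \cite{R2}, and the difficulty is to lift its generators $t_1,\dots,t_n$ to $H_c$. In \cite{T1} this is done by determining all outer derivations of $\U(\g\ltimes V)$. That computation, due to Etingof, uses Ra\"{\i}s's description of the open coadjoint orbit and the semi-invariants of the affine group \cite{R1}, the de Rham cohomology of this group, and an analysis of poles along the boundary of the orbit. The proof also needs an anti-involution of $H_c$, whose existence is deduced from \cite{EGG}. Later, Ding and Tsymbaliuk \cite{DT} computed the lift of $t_1$, and the center of the Poisson analog of $H_c$, from the classification of the pairings $c$ in \cite{EGG}. Losev and Tsymbaliuk \cite{LT} identified universal versions of $H_c$ with finite $W$-algebras, which gives another approach to the center.

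\medbreak

Our proof rests on one observation. The companion matrices form an orbit of the additive group $V$, and the invariant polynomials on $\g$ restrict to \emph{all} polynomial functions on this orbit. So the variation of $t_i$ along the orbit can be cancelled by an element of $\Z(\U\g)$, and this element is the required correction (Proposition \ref{V}). A short argument with $t_1$ then replaces the anti-involution (Proposition \ref{central}). Apart from linear algebra, we use only the PBW theorem and the symmetrization map.

\medbreak

Section 2 treats the undeformed case. It is not new, but we prove everything in it. The normal form in Lemma \ref{companion} and its use for invariants follow \cite{R1} and \cite[\S\S2.3--2.4]{R2}. The elements $t_i$, their basic properties, and the plan of correcting them by elements of $\Z(\U\g)$ come from \cite{T1}; see also \cite[\S2]{T2}, where $V$ acts on $H_c$ by exponentials as it does here. Our contribution is the lifting argument of Section 3.

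\section{Center of $\U(\g\ltimes(V\oplus V^*))$}

Fix an infinitesimal Cherednik algebra $H_c$, possibly with $c=0$. The group $G$ acts on $H_c$ by automorphisms, and its invariants are the elements commuting with $\g$. By the PBW property, multiplication is a linear isomorphism
\begin{equation}\label{pbw}
\Sym V\otimes\U\g\otimes\Sym V^*\longrightarrow H_c.
\end{equation}
In particular $\U(\g\ltimes V)$ is a subalgebra of $H_c$.

\medbreak

We view $\Sym L$ as the algebra of polynomial functions of $(A,\lambda,w)\in\g\times V^*\times V$. Here $X\in\g$, $v\in V$ and $\xi\in V^*$ are the functions $\tr(XA)$, $\lambda v$ and $\xi w$, and $g\in G$ sends $(A,\lambda,w)$ to $(gAg^{-1},\lambda g^{-1},gw)$. Write $\delta_b$ for the derivation $[\,\cdot\,,b]$, both on $H_c$ and on $\Sym L$. Since $[X,v]=Xv$ and $[X,\xi]=-\xi X$, on $\Sym L$ we have
\begin{equation}\label{delta}
\delta_vf=\frac{d}{ds}\Big|_{s=0}f(A+sv\lambda,\lambda,w),\qquad
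\delta_\xi f=\frac{d}{ds}\Big|_{s=0}f(A-sw\xi,\lambda,w).
\end{equation}
Define $Q_1,\dots,Q_n\in(\Sym\g)^G$ by
$$\det(z\Id-A)=z^n-Q_1(A)z^{n-1}-\dots-Q_n(A).$$
Let $N$ be the matrix with ones just above the diagonal and zeros elsewhere. For $a=\sum a_iy_i\in V$, put $C(a)=N+ax_1$. This is the companion matrix with first column $a$, so
\begin{equation}\label{Q}
Q_i(C(a))=a_i\qquad(1\le i\le n).
\end{equation}

\begin{lemma}\label{companion}
A $G$-stable subspace of $\Sym L$ whose elements vanish at all points $(C(a),x_1,w)$, $a,w\in V$, is zero.
\end{lemma}

\begin{proof}
The pairs $(A,\lambda)$ for which $\lambda,\lambda A,\dots,\lambda A^{n-1}$ is a basis of $V^*$ form an open set, which contains $(N,x_1)$ and is therefore dense. It suffices to conjugate each such pair to one of the form $(C(a),x_1)$. Put $a_i=Q_i(A)$, $\lambda_1=\lambda$ and $\lambda_{i+1}=\lambda_iA-a_i\lambda$. Then $\lambda_1,\dots,\lambda_n$ are the rows of an invertible matrix $g$, and $\lambda_{n+1}=0$ by the Cayley--Hamilton theorem. Hence $gA=C(a)g$ and $\lambda=x_1g$.
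\end{proof}

Recall that for any Lie algebra $\mathfrak a$ over $k$, the symmetrization map $\sigma:\Sym\mathfrak a\to\U\mathfrak a$ is an isomorphism of adjoint $\mathfrak a$-modules \cite[\S2.4]{D}. Put
$$\beta_i=\sigma(Q_i)\in\Z(\U\g),\qquad t_i=\sum_j[\beta_i,y_j]x_j\in H_c.$$
The $t_i$ are $G$-invariant. Since $\beta_1=\Id$, we have $t_1=\sum_jy_jx_j$.

\begin{lemma}\label{t}
For $v\in V$ and $\xi\in V^*$,
\begin{align*}
[t_i,v]&=-\sum_j[\beta_i,y_j]\,c(v,x_j)\in\U(\g\ltimes V),\\
[t_i,\xi]&=-\sum_jc(y_j,\xi)\,[\beta_i,x_j]\in\U\g\cdot V^*.
\end{align*}
\end{lemma}

\begin{proof}
A determinant is an affine function along any direction of rank one. So \eqref{delta} gives $\delta_v^2Q_i=\delta_\xi^2Q_i=0$. Polarize, and apply $\sigma$ for $\g\ltimes V$ and for $\g\ltimes V^*$, to get
$$[[\beta_i,y_j],v]=0,\qquad[[\beta_i,x_j],\xi]=0.$$
The first equality gives the first formula. Expanding $[\beta_i,t_1]=0$ shows that $t_i=-\sum_jy_j[\beta_i,x_j]$, so the second equality gives the second formula.
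\end{proof}

The following standard fact will be used twice.

\begin{lemma}\label{filtered}
Let $z_1,\dots,z_n$ be central elements of a nonnegatively filtered algebra $B$. Suppose that their symbols $\bar z_i\in\Gr B$ are algebraically independent, and that $\Gr\Z(B)\subset k[\bar z_1,\dots,\bar z_n]$. Then this inclusion is an equality, and $\Z(B)$ is the polynomial algebra on $z_1,\dots,z_n$.
\end{lemma}

\begin{proof}
The opposite inclusion is clear. The degree of a nonzero central element can be lowered by subtracting a polynomial in the $z_i$, so the $z_i$ generate $\Z(B)$. The top-degree part of a relation among the $z_i$ would be a relation among the $\bar z_i$.
\end{proof}

\begin{theorem}[Panyushev, Ra\"{\i}s]\label{undeformed}
$\Z(H_0)$ is the polynomial algebra on $t_1,\dots,t_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{t} with $c=0$, the $t_i$ are central. Give $H_0=\U L$ the usual filtration of an enveloping algebra, so that symbols of central elements lie in $(\Sym L)^L$. The symbol of $t_i$ is
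$$f_i=\sum_j(\delta_{y_j}Q_i)\,x_j=\frac{d}{ds}\Big|_{s=0}Q_i(A+sw\lambda).$$
By \eqref{Q} we have $f_i(N,x_1,w)=w_i$, so the $f_i$ are algebraically independent. Given $f\in(\Sym L)^L$, put $F(w)=f(N,x_1,w)$. The invariant $f-F(f_1,\dots,f_n)$ vanishes at all points $(N,x_1,w)$. It is killed by every $\delta_v$, so by \eqref{delta} it vanishes at all points $(C(a),x_1,w)$. By Lemma \ref{companion} it is zero. Now apply Lemma \ref{filtered}.
\end{proof}

\section{Center of $H_c$}

For $u\in\U(\g\ltimes V)$, the element $\sigma^{-1}(u)\in\Sym(\g\ltimes V)$ is a polynomial function of $(A,\lambda)$. Let $u\langle a\rangle$ denote its value at $(C(a),x_1)$. Since $\sigma$ commutes with $\delta_v$, formula \eqref{delta} and Taylor's formula give
\begin{equation}\label{taylor}
[u,v]\langle a\rangle=\partial_v\bigl(u\langle a\rangle\bigr),\qquad
u\langle a\rangle=\sum_{m\ge0}\frac{(\delta_a^mu)\langle0\rangle}{m!},
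\end{equation}
where $\partial_v$ is the derivative with respect to $a$ in the direction $v$.

The element $t_i$ is not in $\U(\g\ltimes V)$, but by Lemma \ref{t} all $\delta_a^mt_i$ with $m\ge1$ are. So we can write the same Taylor series for $t_i$, leaving out the constant term. Define
\begin{equation}\label{formula}
p_i(a)=\sum_{m\ge1}\frac{(\delta_a^mt_i)\langle0\rangle}{m!},\qquad
\gamma_i=\sigma\bigl(p_i(Q_1,\dots,Q_n)\bigr),\qquad
\eta_i=t_i-\gamma_i.
\end{equation}
Each $\delta_a$ lowers the degree in $A$, so $p_i$ is a polynomial in $a_1,\dots,a_n$. Thus $\gamma_i$ is a well-defined element of $\Z(\U\g)$, and $\eta_i$ is $G$-invariant.

\begin{prop}\label{V}
Each $\eta_i$ commutes with $V$.
\end{prop}

\begin{proof}
Let $v\in V$. The operators $\delta_a$, $a\in V$, commute and depend linearly on $a$, so $\partial_v(\delta_a^m)=m\,\delta_a^{m-1}\delta_v$. The second formula in \eqref{taylor}, for $u=[t_i,v]$, therefore gives
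$$\partial_vp_i(a)=[t_i,v]\langle a\rangle.$$
On the other hand $\gamma_i\langle a\rangle=p_i(a)$ by \eqref{Q}, so the first formula in \eqref{taylor} gives
$$\partial_vp_i(a)=[\gamma_i,v]\langle a\rangle.$$
Hence $[\eta_i,v]\langle a\rangle=0$ for all $v,a\in V$. The subspace $\sigma^{-1}([\eta_i,V])$ of $\Sym(\g\ltimes V)\subset\Sym L$ is $G$-stable because $\eta_i$ is invariant. By Lemma \ref{companion} it is zero.
\end{proof}

\begin{prop}\label{central}
Each $\eta_i$ is central in $H_c$.
\end{prop}

\begin{proof}
It remains to show that $\eta_i$ commutes with $V^*$. By Lemma \ref{t} and the inclusion $[\U\g,V^*]\subset\U\g\cdot V^*$, we can write $[\eta_i,x_j]=\sum_lu_{jl}x_l$ with $u_{jl}\in\U\g$. Since $\eta_i$ commutes with $V$,
$$[\eta_i,t_1]=\sum_{j,l}y_j\,u_{jl}\,x_l.$$
By \eqref{pbw}, all $u_{jl}$ vanish if this sum does. So $\eta_i$ is central as soon as it commutes with $t_1$.

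Now $\eta_1=t_1-\gamma_1$ commutes with $t_1$, because $t_1$ commutes with $\U\g$. Hence $\eta_1$ is central. Then every $\eta_i$ commutes with $\eta_1$ and with $\gamma_1\in\U\g$, hence with their sum $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\gamma_i$ has filtration degree $0$, the symbol of the central element $\eta_i$ in $\Gr H_c=H_0$ is $t_i$. By Theorem \ref{undeformed} these symbols are algebraically independent and generate $\Z(\Gr H_c)$, which contains $\Gr\Z(H_c)$. Lemma \ref{filtered} shows that $\Z(H_c)$ is the polynomial algebra on $\eta_1,\dots,\eta_n$, and that $\Gr\Z(H_c)=\Z(\Gr H_c)$.
\end{proof}

As an illustration of \eqref{formula}, take $c(v,\xi)=\xi v$, so that $V$ and $V^*$ generate a Weyl algebra. Lemma \ref{t} gives $[t_i,v]=-[\beta_i,v]$. Hence $p_i(a)=-a_i$, and the center is generated by the elements $t_i+\beta_i$.

\end{document}
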